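# On biquotients of simple Lie groups with a point of positive curvature

Claude

*Autonomous unpublished manuscript*

## 1. Introduction and main results

This paper shows that very few quotients of a large classical group can acquire a point of positive sectional curvature through Cheeger deformations, and finds all the homogeneous candidates. A metric is called *quasi-positively curved* if its sectional curvature is nonnegative, and is positive on all planes at some point.

The relevant earlier work is the following.

1) Berger, Wallach and Bérard-Bergery classified the positively curved homogeneous spaces ([Be], [Wa], [BB]). Eschenburg [E] began the corresponding classification for biquotients of simple groups. In both settings the ranks of the two groups differ by at most one.

2) Wilking [Wi] applied Cheeger's deformation [C] on both sides of a group. He obtained metrics with positive curvature on an open dense set, in arbitrarily high dimension, on quotients of Stiefel manifolds of 2-frames. Further quasi-positive examples are due to Tapp [T1], Kerin [Ke], and DeVito and Nance [DN].

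3) Kerr and Tapp [KT] classified the triples $H\subset K\subset G$ that satisfy Tapp's sufficient condition for quasi-positivity. This is the closest earlier result. Gao and Liu [GL] recently proved an obstruction for deformations along nested subgroups on a six-dimensional quotient.

4) Cheeger deformations are also the starting point of the recent positively curved metrics on $S^2\times S^2$ [BH] and $S^2\times S^3$ [GFL].

This leaves the classification problem for Wilking's construction when the chains of subgroups are arbitrary and unrelated. For example, can it be applied to Stiefel manifolds of many frames, to flag manifolds, or to the groups themselves? The classical rank argument does not decide this, since it finds a flat plane only at special points. We solve the problem for homogeneous spaces of simple groups of large rank, and prove a structure theorem for biquotients.

Let $G$ be a compact connected simple Lie group with a bi-invariant metric. Let $H\subset G\times G$ be a closed connected subgroup whose action $(h_1,h_2)g=h_1gh_2^{-1}$ is free modulo its kernel. Denote the two projections of $H$ by $H_L$ and $H_R$. Choose chains of closed connected subgroups
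$$G\supset A_1\supset\dots\supset A_r,\qquad G\supset B_1\supset\dots\supset B_s,$$
normalized by $H_L$ and $H_R$ respectively, and positive numbers $\alpha_i,\beta_j$. Identify $T_g^*G$ with $\mathfrak g$ by right translation, and give a covector $X$ the norm
$$\|X\|^2=|X|^2+\sum_i\alpha_i|X_{\mathfrak a_i}|^2+\sum_j\beta_j|(\mathrm{Ad}_{g^{-1}}X)_{\mathfrak b_j}|^2. \tag{1}$$
Subscripts denote orthogonal projections. We call the induced metric on $M=G/\!/H$ a *two-sided Cheeger metric*. We assume $\dim M\ge2$.

For $\mathbb K=\mathbb R,\mathbb C,\mathbb H$, write $G(n)=SO(n),SU(n),Sp(n)$. Let $V_k(\mathbb K^n)=G(n)/G(n-k)$.

**Main Theorem.** *There are absolute constants $n_0$ and $C$ with the following property. Let $n\ge n_0$, and suppose that $M=G(n)/\!/H$ has a quasi-positively curved two-sided Cheeger metric.*

*1) For some $k\le C$, the group $H$ has a normal subgroup that is a standard $G(n-k)$ acting on one side only. Thus $M$ is a quotient of $V_k(\mathbb K^n)$.*

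*2) If $H$ acts on one side only, then $M=G(n)/H$ is one of the following:*

- *a sphere, or a complex or quaternionic projective space;*
- $V_2(\mathbb R^n)$*;*
- $V_2(\mathbb C^n)/L$*, where $L\subset U(1)^2$ and $\dim L\ge1$;*
- $V_2(\mathbb H^n)/L$*, where $L\subset Sp(1)^2$ and $\dim L\ge3$.*

**Remarks.** Every space in part 2 is known to carry a quasi-positively curved metric ([Wi], [T1], [KT]). On every other homogeneous space of $G(n)$ with connected isotropy, every metric (1) has a plane of zero curvature at *every* point. This includes $G(n)$ itself, its symmetric spaces of higher rank, and all $V_k(\mathbb K^n)$ with $k\ge3$.

Some lower bound on $n$ is needed, as the examples in [Be] and [DN] show. We do not determine the low-rank exceptions or the best $C$. The theorem concerns the metrics (1), and does not decide whether the excluded spaces carry quasi-positively curved metrics of other kinds.

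The proof finds normal vectors of small matrix rank to double cosets of maximal subgroups. Such vectors have large centralizers, which supply flat planes. The persistence of flat planes containing a vector normal to the orbits goes back to Müter [Mu]. We use the lists of Dynkin and Onishchik in the manner of Kollross [Ko].

Section 2 reduces the problem to linear algebra. Section 3 bounds the dimension of $M$ (Theorem 1). Section 4 proves parts 1 and 2 (Theorems 2 and 3).

## 2. The metrics and the subgroups

### 2.1. Flat pairs

**Lemma 1** (Tapp [T2]). *A Riemannian submersion from a compact Lie group with a bi-invariant metric sends horizontal planes of zero curvature to planes of zero curvature.*

Fix a point of $M$. After conjugating $H_R$ and the $B_j$, we may assume that it is represented by the identity. Put
$$\mathcal H=\{Z_1-Z_2:(Z_1,Z_2)\in\mathfrak h\}^\perp .$$
This space has dimension $\dim M$. A *flat pair* consists of linearly independent $X,Y\in\mathcal H$ such that
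$$[X,Y]=0,\qquad [X_{\mathfrak a_i},Y_{\mathfrak a_i}]=0,\qquad [X_{\mathfrak b_j},Y_{\mathfrak b_j}]=0\quad\text{for all }i,j. \tag{2}$$

**Lemma 2.** *A two-sided Cheeger metric is nonnegatively curved. A flat pair determines a plane of zero curvature at the chosen point.*

**Proof of Lemma 2.** Scale the induced metrics on $A_i$ and $B_j$ by $\alpha_i^{-1}$ and $\beta_j^{-1}$. Consider the map
$$\prod A_i\times G\times\prod B_j\longrightarrow G,\qquad (a,g,b)\longmapsto a_r\cdots a_1\,g\,b_1\cdots b_s .$$
Because the chains are nested, the pullback of a covector has the squared norm (1). So this map, and its composition with $G\to M$, are Riemannian submersions. Nonnegativity follows from O'Neill's formula.

At the identity, the horizontal vector corresponding to $X\in\mathcal H$ is $(\alpha_iX_{\mathfrak a_i},X,\beta_jX_{\mathfrak b_j})$. Condition (2) says that two such vectors commute. Now apply Lemma 1. ∎

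From now on we assume that there is no flat pair. This assumption survives two changes of the chains.

First, we may replace $A_i$ by $A_iH_L$ and $B_j$ by $B_jH_R$. Indeed, $\mathfrak a_i$ is an ideal in $\mathfrak a_i+\mathfrak h_L$, so the new condition (2) implies the old one. Second, we may discard terms equal to $G$ and insert further terms.

Both $H_L$ and $H_R$ are proper, since $\dim H<\dim G$. We can therefore assume that *the chains begin with maximal proper connected subgroups and end with $H_L$ and $H_R$.* Then
$$(\mathfrak a_i+\mathfrak b_j)^\perp\subset\mathcal H\quad\text{for all }i,j .$$

For commuting $X,Y$ we verify (2) by two observations, which apply to either chain.

(A) If a nonzero combination of $X$ and $Y$ is orthogonal to $\mathfrak a_i$, then (2) holds for $\mathfrak a_i$ and all later terms.

(B) If $X\in\mathfrak a_i$, then (2) holds for $\mathfrak a_i$, because $[X,Y_{\mathfrak a_i}]=[X,Y]_{\mathfrak a_i}$.

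### 2.2. Maximal subalgebras

Let $G=G(n)$, with $n$ sufficiently large. Put $\delta=\dim_{\mathbb R}\mathbb K$ and
$$d(n)=\dim G(n)=\tfrac12\delta n^2+O(n).$$
Dimensions of subspaces of $\mathbb K^n$ and ranks of matrices are taken over $\mathbb K$. For $U\subset\mathbb K^n$, let $\mathfrak g(U)$ consist of the elements of $\mathfrak g$ that vanish on $U^\perp$. For $u\perp x$, put $u\wedge x=ux^*-xu^*$. With $\langle X,Y\rangle=\operatorname{Re}\operatorname{tr}XY^*$ we have
$$\langle u\wedge x,Z\rangle=2\operatorname{Re}\langle u,Zx\rangle\qquad(Z\in\mathfrak g). \tag{3}$$

**Lemma 3** (Dynkin [D]; see also [Ko]). *Every maximal subalgebra of $\mathfrak g$ has one of the following types:*

*(a) the stabilizer of a subspace $E$ with $1\le\dim E\le n/2$;*

*(b) $\mathfrak u(n/2)\subset\mathfrak{so}(n)$, $\mathfrak{so}(n)\subset\mathfrak{su}(n)$, $\mathfrak{sp}(n/2)\subset\mathfrak{su}(n)$, or $\mathfrak u(n)\subset\mathfrak{sp}(n)$;*

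*(c) the algebra of a tensor product $SO\otimes SO$ or $Sp\otimes Sp$ in $SO(n)$, $SU\otimes SU$ in $SU(n)$, or $SO\otimes Sp$ in $Sp(n)$;*

*(d) a simple algebra in an irreducible representation other than the standard representation of a classical algebra or its dual.*

By Weyl's dimension formula, the nontrivial irreducible representations of a classical algebra, apart from the standard one and its dual, have dimension at least a constant times the square of the rank. So the algebras of type (d) have dimension at most $C_1n$, for an absolute integer $C_1$. All algebras of types (b), (c) and (d) have dimension at most $0.51\,d(n)$.

**Lemma 4** (Onishchik [On]). *Let $m\ge17$ and $\mathfrak g(m)=\mathfrak a+\mathfrak b$, where both subalgebras are proper. Then one of them preserves a line. The other is contained in $\mathfrak u(m/2)$ or $\mathfrak{sp}(1)+\mathfrak{sp}(m/4)$ if $\mathbb K=\mathbb R$, and in $\mathfrak{sp}(m/2)$ if $\mathbb K=\mathbb C$. The case $\mathbb K=\mathbb H$ does not occur.*

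An algebra of type (a) or (b) is the centralizer $\mathfrak z(S)$ of an isometry $S$ of $\mathbb K^n$ with $S^2=\pm1$. In type (a), $S$ is a reflection. In type (b), $S$ is antilinear when $\mathbb K=\mathbb C$ and linear otherwise. The space $\mathfrak z(S)^\perp$ consists of the elements that anticommute with $S$.

For type (c), let $G'$ be the factor of larger dimension. As a real representation of $G'$, the space $\mathbb K^n$ is a sum of $p$ copies of the standard module $\mathbb F^q$. With $\delta'=\dim_{\mathbb R}\mathbb F$, and $G''$ the other factor,
$$\delta n=\delta'pq,\qquad \dim G'\le\delta'q^2,\qquad \dim G''\le3p^2. \tag{4}$$

Fix $c=3\cdot200^2+1$ and $k_0=1000(c+C_1)$. We use three terms.

- A maximal subalgebra is *narrow* if it has type (a) with $\dim E<k_0$.
- A maximal subalgebra is *thin* if it has type (d), or type (c) with $p>200$. By (4), a thin algebra has dimension at most $d(n)/100$.
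- A subspace of $\mathfrak g$ is *involutive* if it lies in $\mathfrak z(S)+\mathfrak f$ with $\dim\mathfrak f\le c$. Here $S$ must either be of type (b), or be a reflection whose two eigenspaces have dimension at least $k_0$.

**Lemma 5.** *A maximal subalgebra is narrow, thin, or involutive with $\dim\mathfrak f\le c-1$.*

**Proof of Lemma 5.** Only type (c) with $p\le200$ needs attention. Take $\mathfrak f$ to be the Lie algebra of $G''$. If $G''$ consists of matrices of size $a\ge2$, take $S=\operatorname{diag}(-1,1,\dots,1)\otimes1$. Its eigenspaces have dimension at least $n/a\ge n/200$. Otherwise $G''=Sp(1)$, and we take $S=i\in Sp(1)$, which is of type (b). ∎

## 3. Planes of zero curvature

**Lemma 6.** *If $\mathfrak a$ and $\mathfrak b$ are involutive, then $(\mathfrak a+\mathfrak b)^\perp$ contains a nonzero matrix of rank at most $k_0$.*

**Proof of Lemma 6.** Let $S,\mathfrak f$ and $S',\mathfrak f'$ be the data of $\mathfrak a$ and $\mathfrak b$, and put $T=SS'$. The operator $T^2+T^{-2}$ is $\mathbb K$-linear and self-adjoint, and it commutes with $S$ and $S'$. On each of its eigenspaces, the real algebra generated by $S$ and $S'$ is spanned by $T^i$ and $ST^i$, $0\le i\le3$. Hence $\mathbb K^n$ is an orthogonal sum of subspaces of dimension at most 8 that are invariant under both $S$ and $S'$. Call these subspaces blocks.

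We form mutually orthogonal sums of blocks $U_1,\dots,U_{2c+1}$. To form one of them, consider whichever of $S,S'$ are reflections. Select unused blocks until each eigenspace of these reflections meets their sum in dimension at least 2. This takes at most eight blocks. If necessary, add further blocks until the dimension is at least 17. Each $U_i$ has dimension at most 64. The process can be completed because $64(2c+1)<k_0$.

The centralizers of $S$ and $S'$ in $\mathfrak g(U_i)$ are proper, and neither preserves a line. By Lemma 4 they do not span $\mathfrak g(U_i)$. So some nonzero $Y_i\in\mathfrak g(U_i)$ anticommutes with both $S$ and $S'$.

Since $\dim(\mathfrak f+\mathfrak f')\le2c$, a nonzero combination of the $Y_i$ is also orthogonal to $\mathfrak f+\mathfrak f'$. Its rank is at most $64(2c+1)$. ∎

**Lemma 7.** *In each of the following cases there are nonzero $X,Y\in(\mathfrak a+\mathfrak b)^\perp$ with orthogonal images:*

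*1) $\mathfrak a$ is a subspace of dimension at most $d(n)/100$, and $\mathfrak b$ is either thin, or involutive with $S$ of type (b);*

*2) $\mathfrak a$ is thin, and $\mathfrak b$ is involutive with $S$ a reflection.*

*In case 1 we can also require $Xx=0$ for a prescribed vector $x$.*

Note that skew-Hermitian matrices with orthogonal images commute.

**Proof of Lemma 7.**

**Case 1.** Choose mutually orthogonal subspaces $U,U'\subset x^\perp$ of dimension at least $n/4$. Take them $S$-invariant if $\mathfrak b$ is involutive.

The algebra $\mathfrak g(U)$ has dimension at least $(\frac1{16}-o(1))d(n)$. In the involutive case, its elements anticommuting with $S$ form a space of dimension at least $(\frac1{32}-o(1))d(n)$. In either case, orthogonality to $\mathfrak a+\mathfrak b$ imposes at most $d(n)/50+c$ further conditions. This gives $X\in\mathfrak g(U)$, and in the same way $Y\in\mathfrak g(U')$.

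**Case 2.** Let $E$ be the smaller eigenspace of $S$. Put $k=\dim E$ and $t=\lfloor k/2\rfloor$. We claim that every $\mathbf x\in(\mathbb K^n)^t$ satisfies
$$\dim_{\mathbb R}(\mathfrak a\cdot\mathbf x)+c<\delta t(n-k-t). \tag{5}$$
Since $n-k-t\ge n/4$, this is clear if $\dim\mathfrak a\le\delta tn/8$. That covers type (d), because $t>8C_1$.

Otherwise $\mathfrak a$ has type (c) and $\dim G'\ge\delta tn/16$. By (4),
$$m:=\lceil pt/16\rceil\le q .$$
Regard $\mathbf x$ as a list of $pt$ vectors in $\mathbb F^q$. The real inner products of the first $m$ of them are invariant under $G'$, and are functionally independent at a generic point. So every $G'$-orbit has codimension at least $m(m+1)/2\ge p^2t^2/512$. Since $t\ge64$ and $p>200$, we obtain
$$\dim_{\mathbb R}(\mathfrak a\cdot\mathbf x)\le\delta tn-\frac{p^2t^2}{512}+3p^2\le\delta tn-\frac{p^2t^2}{1024}<\delta tn-17t^2 .$$
Also $\delta t(k+t)\le16t^2$ and $c\le t^2$. This proves (5).

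Choose orthonormal vectors $x_1,\dots,x_t,x_1',\dots,x_t'$ in $E$. A matrix $Y=\sum u_i\wedge x_i$ with $u_i\in E^\perp$ anticommutes with $S$. By (3) and (5), we can choose it nonzero and orthogonal to $\mathfrak a+\mathfrak f$.

Now seek $X=\sum u_i'\wedge x_i'$, with each $u_i'$ orthogonal to $E$ and to all the $u_j$. These matrices form a space of real dimension at least $\delta t(n-k-t)$. By (5), one of them is nonzero and orthogonal to $\mathfrak a+\mathfrak f$. The images of $X$ and $Y$ are orthogonal. ∎

**Theorem 1.** *If there is no flat pair, then $\dim H\ge d(n-2k_0-1)$. In particular, $\dim M\le C_2n$ for an absolute constant $C_2$.*

**Proof of Theorem 1.** Suppose that $\dim H<d(n-2k_0-1)$. The codimension of $\mathcal H$ is $\dim H$, so
$$\mathfrak g(U)\cap\mathcal H\ne0\qquad\text{whenever }\dim U\ge n-2k_0-1. \tag{6}$$

**Case 1:** $\mathfrak a_1+\mathfrak b_1\neq\mathfrak g$. We claim that $(\mathfrak a_1+\mathfrak b_1)^\perp$ contains either

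(i) a nonzero $Y$ of rank at most $2k_0$, or

(ii) nonzero $X,Y$ with orthogonal images.

Every matrix orthogonal to the stabilizer of $E$ has rank at most $2\dim E$. So (i) holds if either algebra is narrow. In all other cases the claim follows from Lemmas 5, 6 and 7.

In case (ii), the pair $X,Y$ is flat by (A). In case (i), use (6) to choose a nonzero $X\in\mathfrak g(\ker Y)\cap\mathcal H$. Again $X,Y$ is flat by (A).

**Case 2:** $\mathfrak a_1+\mathfrak b_1=\mathfrak g$. By Lemma 4, after exchanging the sides if necessary, $\mathfrak a_1$ is the stabilizer of a line $\mathbb Kx$. The algebra $\mathfrak b_1$ is involutive with $S$ of type (b). Moreover, $n$ is even and $\mathbb K\neq\mathbb H$.

By our assumption on $\dim H$, the last term $\mathfrak h_L$ of the left chain does not contain $\mathfrak g(x^\perp)$. Let $\mathfrak a_i$ be the first term that does not contain it. The algebra $\mathfrak a_1$ is the sum of $\mathfrak g(x^\perp)$ and a center of dimension at most one. So the projection of $\mathfrak a_i$ to $\mathfrak g(x^\perp)$ is proper, and lies in a maximal subalgebra $\mathfrak m$. There are three possibilities.

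- Suppose $\mathfrak m$ is narrow, with invariant subspace $E$. Then $\mathfrak a_i$ preserves $E\oplus\mathbb Kx$, whose dimension lies between 2 and $k_0$. By Lemma 4, the stabilizer of this subspace and $\mathfrak b_1$ do not span $\mathfrak g$. Thus (i) holds in $(\mathfrak a_i+\mathfrak b_1)^\perp$.
- Suppose $\mathfrak m$ is involutive as in Lemma 5. Since $n-1$ is odd, its isometry $S$ is a reflection or a complex conjugation. Extend it by $Sx=x$. This shows that $\mathfrak a_i$ is involutive in $\mathfrak g$, and Lemma 6 gives (i).
- Suppose $\mathfrak m$ is thin. Then $\dim\mathfrak a_i\le d(n)/100$. Lemma 7 gives (ii), with $Xx=0$.

When (i) holds, use (6) to choose a nonzero $X\in\mathfrak g(\ker Y\cap x^\perp)\cap\mathcal H$.

In every case we have independent commuting $X,Y\in\mathcal H$, with $X\in\mathfrak g(x^\perp)$ and $Y\perp\mathfrak a_i+\mathfrak b_1$. Condition (2) holds for $\mathfrak a_1,\dots,\mathfrak a_{i-1}$ by (B), and for all remaining terms by (A). So the pair is flat, a contradiction. ∎

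## 4. Structure and topology of the spaces

**Theorem 2.** *If $\dim M\le C_2n$ and $n$ is sufficiently large, then part 1 of the Main Theorem holds.*

**Proof of Theorem 2.** All isotropy groups are finite. Hence:

(F) No nonzero $(Z_1,Z_2)\in\mathfrak h$ has $Z_1$ conjugate to $Z_2$.

Applied to a maximal torus of $H$, this gives $\operatorname{rank}H\le\operatorname{rank}G$.

Let $\mathfrak h_1=\mathfrak h\cap(\mathfrak g\oplus0)$ and $\mathfrak h_2=\mathfrak h\cap(0\oplus\mathfrak g)$. We first show that they cannot both have dimension at least $d(n)/100$.

Suppose they do. Their ranks are at most $n$, so each contains a classical simple ideal of rank at least $\varepsilon n$, where $\varepsilon>0$ is absolute. For large $n$, such an ideal acts on $\mathbb K^n$ by a sum of trivial, standard and dual standard representations.

Consider the subalgebra $\mathfrak{so}(l)$ of real matrices in this ideal. It acts by $\nu$ copies of $\mathbb K^l$ and a trivial summand, where $1\le\nu\le1/\varepsilon$. Let $\nu_1,\nu_2$ be the multiplicities on the two sides. In the first $\mathfrak{so}(l)$, rotate $\nu_2$ coordinate planes at unit speed. In the second, rotate $\nu_1$ coordinate planes. Both generators act on $\mathbb K^n$ by $\nu_1\nu_2$ equal rotation blocks and a nonempty zero block. They are therefore conjugate in $G$, contrary to (F).

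We may thus assume that $\dim\mathfrak h_1<d(n)/100$. Then $\dim H_R\ge0.985\,d(n)$. Let $U$ be an irreducible $H_R$-subspace of $\mathbb K^n$ of largest dimension $m$. Decomposing $\mathbb K^n$ into irreducible subspaces gives
$$\dim H_R\le\frac mn\,d(n)+O(n).$$
Hence $m\ge0.98n$, and the image of $\mathfrak h_R$ on $U$ has dimension at least $0.98\,d(n)$. This image is irreducible, so by Lemma 3 it contains $\mathfrak g(U)$.

Consider the simple ideal of $\mathfrak h$ that maps onto $\mathfrak g(U)$. On the right it acts trivially on $U^\perp$, which is too small to carry a nontrivial representation. Since $n<2m$, its left representation is trivial or has exactly one standard or dual standard summand. In the latter case, the rotation of one real coordinate plane contradicts (F).

So $H=G(m)\cdot L$, where $G(m)$ is normal and acts only on the right, and $L$ is a complementary normal subgroup. Put $k=n-m\le0.02n$. Then $\operatorname{rank}L\le k$. A compact Lie group of rank at most $k$ has dimension at most $4k^2$. Therefore
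$$C_2n\ge\dim V_k(\mathbb K^n)-\dim L\ge k(n-k)-4k^2\ge0.9\,kn .$$
This bounds $k$. ∎

**Theorem 3.** *If $H$ acts on the right only and there is no flat pair, then $M$ is one of the spaces in part 2 of the Main Theorem.*

**Proof of Theorem 3.** By Theorem 1 and Lemma 3, $\mathfrak b_1$ is the stabilizer of a subspace of dimension at most $n/2$.

Suppose that this dimension is at least 2. Lemma 4 gives a nonzero $Y\perp\mathfrak a_1+\mathfrak b_1$. The Grassmannian $G/B_1$ has rank at least 2, so $Y$ commutes with an independent $X\in\mathfrak b_1^\perp$. This pair is flat by (A). Hence $\mathfrak b_1$ is the stabilizer of a line, spanned by a unit vector $x$.

If $H$ is irreducible on $x^\perp$, then Theorem 1 and Lemma 3 give $H\supset G(n-1)$. In that case $M$ is a sphere or a projective space. Otherwise $H$ preserves a subspace $E\subset x^\perp$ with $1\le\dim E\le(n-1)/2$.

**Case 1:** $\mathfrak a_1+\mathfrak b_1=\mathfrak g$. We show that this is impossible. By Lemma 4, $\mathfrak a_1$ is one of three algebras, and we attach a set $\mathcal J$ to each:

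- for $\mathfrak u(n/2)$, its complex structure;
- for $\mathfrak{sp}(n/2)$, its antilinear quaternionic structure;
- for $\mathfrak{sp}(1)+\mathfrak{sp}(n/4)$, the sphere of complex structures in $\mathfrak{sp}(1)$.

Let $Q$ be the span of $x$ and $\mathcal Jx$, and let $P$ be the orthogonal projection onto $E$. Let $\lambda$ be the largest eigenvalue of the compression of $P$ to $Q\cap x^\perp$. We can choose $J\in\mathcal J$ so that $y=Jx$ is a corresponding eigenvector. Define a nonzero vector $w\in Q^\perp$ as follows.

- If $0<\lambda<1$, take $w=Py-\lambda y$.
- If $\lambda=1$, then $y\in E$. Take $w\in E^\perp\cap Q^\perp$.
- If $\lambda=0$, then $E\perp Q$. Take $w\in E$.

Every $Z\in\mathfrak h$ is skew-Hermitian and commutes with $P$. So in each case $\operatorname{Re}\langle w,Zy\rangle=0$. Put
$$X=(J^{-1}w)\wedge x,\qquad Y=JXJ^{-1}=w\wedge y .$$
The four vectors involved are mutually orthogonal, so $X$ and $Y$ are independent and commute. By (3), $X\perp\mathfrak b_1$ and $Y\perp\mathfrak h$.

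The difference $X-Y$ anticommutes with $J$, and is therefore orthogonal to $\mathfrak z(J)$. For the third algebra, $X$ and $Y$ are also orthogonal to $\mathfrak{sp}(1)$ by (3), since $\mathfrak{sp}(1)$ preserves $Q$. Thus $X-Y\perp\mathfrak a_1$ for all three algebras. By (A) the pair is flat, a contradiction.

**Case 2:** $\mathfrak a_1+\mathfrak b_1\ne\mathfrak g$. A nonzero vector orthogonal to this sum has the form $Y=u\wedge x$. By (A), its centralizer meets $\mathfrak h^\perp$ only in $\mathbb RY$. The centralizer has dimension $d(n-2)+\delta$. Consequently
$$\dim H\ge d(n-2)+\delta-1. \tag{7}$$

For large $n$ this forces $\dim E=1$. So $H$ lies in the stabilizer of two orthogonal lines, in which $\mathfrak g(n-2)$ has codimension at most 6. By (7), the subalgebra $\mathfrak h\cap\mathfrak g(n-2)$ has codimension at most 6 in $\mathfrak g(n-2)$. By Lemma 3 it is all of $\mathfrak g(n-2)$.

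Hence $M=V_2(\mathbb K^n)/L$, where the connected group $L$ multiplies the two vectors of a frame by unit scalars. Inequality (7) says that $\dim L\ge\delta-1$. ∎

Lemma 2 and Theorems 1–3 prove the Main Theorem.

**Corollary.** *There is an absolute constant $C'$ such that, for every compact connected simple Lie group $G$, a biquotient $M=G/\!/H$ with a quasi-positively curved two-sided Cheeger metric satisfies*
$$\operatorname{rank}G-\operatorname{rank}H\le C',\qquad \sum_{i\ge2}\dim\bigl(\pi_i(M)\otimes\mathbb Q\bigr)\le C' .$$
*If $H$ acts on one side and $\dim M$ is sufficiently large, then $\operatorname{rank}G-\operatorname{rank}H\le1$. If in addition $\dim M$ is even, then $\chi(M)>0$.*

**Proof of the Corollary.** The two bounds are immediate for groups of bounded rank. A simple group of large rank is locally isomorphic to some $G(n)$, and our arguments use only Lie algebras. By part 1, $\operatorname{rank}G-\operatorname{rank}H\le k\le C$. The rational homotopy groups of $V_k(\mathbb K^n)$ and of $L$ have total dimension bounded in terms of $k$. The exact homotopy sequence then gives the second bound.

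In the list of part 2, the rank difference is 0 or 1, and it has the parity of $\dim M$. When it is 0, the Euler characteristic is the quotient of the orders of the two Weyl groups, which is positive. ∎
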